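\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Av}{Av}

\title[Axisymmetric Navier-Stokes and the parabolic tube]{Regularity for axisymmetric Navier-Stokes from a bound inside a parabolic tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

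\begin{document}
\begin{abstract}
We prove that an axisymmetric suitable weak solution of the 3D Navier-Stokes equations, smooth for $t<0$, is regular at $t=0$ as soon as $r^2|\omega_\theta|$ is bounded in a tube $r\le\eps\sqrt{-t}$ about the axis. The bound may be arbitrarily large, the tube may be arbitrarily thin, and nothing is assumed outside the tube. Every axisymmetric singularity therefore has an unbounded meridional Reynolds number at distances $o(\sqrt{-t})$ from the axis. The criterion contains the classical pointwise Type~I criteria, as well as the Type~II theorem of Constantin, Ignatova, and Vicol, of whose three hypotheses it keeps only a weakened form of one. It also excludes smooth nondegenerate blowup profiles at every length $\ell(t)\gtrsim\sqrt{-t}$, whatever their amplitude. The main step shows that the flow outside the tube is automatically of Type~I. It rests on a square function estimate, which produces a radius that most of the vorticity cannot cross.
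\end{abstract}
\maketitle

\section{Introduction}

It is not known whether the unforced 3D Navier-Stokes equations can form a singularity from smooth, localized, axisymmetric data. We do not settle this question. We show that it is decided at distances from the axis which are small compared with the parabolic length.

We study the equations
\begin{equation}
\label{eq:nse}
\p_tu+(u\cdot\nabla)u-\Delta u+\nabla\pi=0\,,\qquad \Div u=0\,,
\end{equation}
on $Q=B(1)\times(-1,0)$, where $B(R)=\{|x|<R\}$. Our standing assumptions are those of~\cite{CIVEuler}. The pair $(u,\pi)$ is a suitable weak solution in $Q$ in the sense of~\cite{CKN}, with $\pi\in L^{3/2}(Q)$; it is smooth on compact subsets of $Q$; and it is axisymmetric about the $z$-axis. In cylindrical coordinates we write
\[
u=b+u_\theta e_\theta\,,\qquad b=u_re_r+u_ze_z\,,\qquad \omega_\theta=\p_zu_r-\p_ru_z\,.
\]
The circulation is $\Gamma=ru_\theta$ and the potential vorticity is $\Omega=\omega_\theta/r$. The point $(0,0)$ is \emph{regular} if $u$ is bounded on $B(R)\times(-R^2,0)$ for some $R>0$, and \emph{singular} otherwise.

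\subsection{Main result}
Our hypothesis is imposed only on the following set.

\begin{definition}[{\bf Parabolic tube}]
For $\eps>0$ we let $\Tcal_\eps=\{(x,t)\in Q\colon r\le\eps\sqrt{-t}\}$.
\end{definition}

\begin{theorem}[{\bf Local regularity from a bound inside a parabolic tube}]
\label{thm:main}
Let $(u,\pi)$ be an axisymmetric suitable weak solution of~\eqref{eq:nse} in $Q$, smooth on compact subsets of $Q$. Assume that for some $\eps>0$ and some $\Lambda<\infty$ we have
\begin{equation}
\label{eq:hyp}
r^2|\omega_\theta(x,t)|\le\Lambda\qquad\mbox{for all }(x,t)\in\Tcal_\eps\,.
\end{equation}
Then $(0,0)$ is a regular point.
\end{theorem}

The quantity $r^2|\omega_\theta|$ is the Reynolds number of a meridional eddy of size $r$ at distance $r$ from the axis. It is the meridional counterpart of $\Gamma$, which is bounded a priori. Read in the contrapositive, the theorem is a statement about all axisymmetric singularities.

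\begin{corollary}[{\bf Every singularity is sub-parabolic}]
\label{cor:structure}
If $(0,0)$ is singular, there are points $(x_n,t_n)\to(0,0)$, at distances $r_n$ from the axis, such that
\[
\frac{r_n}{\sqrt{-t_n}}\to0\qquad\mbox{and}\qquad r_n^2\,|\omega_\theta(x_n,t_n)|\to\infty\,.
\]
\end{corollary}

\begin{corollary}[{\bf Type~I bounds, Euler lengths, and arbitrary amplitudes}]
\label{cor:criteria}
The point $(0,0)$ is regular if, for some constant $C$, one of the following holds for all $t\in(-1,0)$:
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item $\norm{\Omega(\cdot,t)}_{L^\infty(B(1))}\le C(-t)^{-3/2}$;
\item $r|b|\le C$ in some tube $\Tcal_\eps$;
\item $\norm{\nabla^5u(\cdot,t)}_{L^\infty(B(1))}\le C(-t)^{-3/2}\big(\norm{\Omega(\cdot,t)}_{L^\infty(B(1/2))}+(-t)^{-3/2}\big)$.
\end{enumerate}
\end{corollary}

\begin{remark}
\label{rem:comments}
We compare these statements with earlier ones.
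\begin{itemize}[leftmargin=2em]
\item[(a)] Constantin, Ignatova, and Vicol~\cite[Theorems~1.2 and~5.1]{CIVEuler} consider an \emph{Euler length} $\ell(t)$, for which $\ell(t)/\sqrt{-t}\to\infty$. In its strongest form their theorem assumes
\[
|u|\le\frac{C\ell(t)}{(-t)}\,,\qquad [\omega_\theta]_{C^\alpha}\le\frac{C}{(-t)\ell(t)^\alpha}\,,\qquad |\Omega|\le\frac{C}{(-t)\ell(t)}\,.
\]
By item~(i) the first two bounds may be dropped, and the third is needed only with $\ell(t)=\sqrt{-t}$. By Theorem~\ref{thm:main}, no information at all is needed at distances from the axis comparable to an Euler length.

\item[(b)] The Type~I bounds $|b|\le C(-t)^{-1/2}$ and $r|u|\le C$ both imply~(ii). The criterion $r|u|\le C$ is used in the last step of our proof, so we do not give a new proof of it.

\item[(c)] Item~(iii) does not restrict the size of the solution. Suppose that
\[
u(x,t)=A(t)\,\mathcal U\Big(\frac{x-z(t)e_z}{\ell(t)},t\Big)\,,\qquad \ell(t)\ge c\sqrt{-t}\,,
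\]
where $\nabla^5\mathcal U$ is bounded on the rescaled unit ball, and the supremum of the modulus of the potential vorticity of $\mathcal U$ over the rescaled $B(1/2)$ is bounded below. Then~(iii) holds for \emph{every} amplitude $A(t)$. The rates considered in~\cite{CIVEuler} correspond to $A=\ell/(-t)$.

\item[(d)] Assumption~\eqref{eq:hyp} does not by itself bound the velocity, even inside the tube. For any smooth $q(t)>0$, the Burgers vortex
\[
b=\sigma(t)(-re_r+2ze_z)\,,\qquad \Gamma=1-e^{-r^2/q(t)}\,,\qquad \sigma=\frac{4-\dot q}{2q}\,,
\]
solves~\eqref{eq:nse} and has $\omega_\theta\equiv0$. Its core may collapse at any rate. Such a collapse is excluded from Theorem~\ref{thm:main} only because it is not in the energy class. The proof must show that the flow cannot generate the required strain itself.
\end{itemize}
\end{remark}

\subsection{Prior results}
Flows without swirl are globally regular, by the work of Ladyzhenskaya~\cite{Lad68} and of Ukhovskii and Yudovich~\cite{UY68}. With swirl, pointwise Type~I singularities were excluded by Chen, Strain, Tsai, and Yau~\cite{CSTY08,CSTY09}, by Koch, Nadirashvili, Seregin, and \v Sver\'ak~\cite{KNSS09}, and, in local form, by Seregin and \v Sver\'ak~\cite{SS09}. Seregin~\cite{Seregin20} treated bounded scaled energies, and Pan~\cite{Pan16} allowed a doubly logarithmic loss. Zhang~\cite{Zhang26} proved regularity under the one-sided bound $u_r\ge-C(-t)^{-1/2}$.

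A second group of criteria asks that $\Gamma$ vanish at the axis at a given rate. A power of $r$ suffices, by Chen, Fang, and Zhang~\cite{CFZ17}. Lei and Zhang~\cite{LZ17}, Wei~\cite{Wei16}, and Palasek~\cite{Palasek26} reduced this to $|\log r|^{-k}$, with $k=2$, $3/2$, and $5/4$ respectively.

Type~II scenarios governed by the Euler scaling were studied by Seregin; see~\cite{Seregin26} and its references. The starting point of this paper is~\cite{CIVEuler}, which extends the self-similar rigidity theorem of~\cite{CIV26} and has an anisotropic companion~\cite{CIVAniso}. We take the regular annulus of Lemma~\ref{lem:annulus} from~\cite{CIVEuler}, but not the method. That method passes to an ancient limit, and the compactness it requires is not available under~\eqref{eq:hyp}. We do not claim that Theorem~\ref{thm:main} contains the results of~\cite{CIVAniso},~\cite{Zhang26}, or~\cite{Palasek26}.

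\subsection{Main ideas of the proof}
Let $U$ be the supremum of $\sqrt{-t}\,|b|$ outside a smaller tube, up to some time before the singularity. We bound $U$ independently of that time. Normalize $t=-1$. Fluid can travel a distance comparable to $U$, so we measure the \emph{mass} of $\Omega$, meaning the integrals of $|\Omega|^{3/2}$ and $|\Omega|^3$ outside the tube, in slabs $|z-z_0|\lesssim U$.

First, we show that this mass is $O(U)$. Outside the tube the swirl creates potential vorticity at a limited rate per unit length of the axis. What leaves the tube is limited by~\eqref{eq:hyp} and by the radial velocity. Both contributions are controlled by the \emph{average} of $|u_r|/r$ along the axis, which is sublinear in the mass per unit length.

This is not enough. A mass of size $U$ at distance $R$ from the axis can induce the speed $\sqrt{RU}$, as a thin vortex dipole does; this is the mechanism of Childress~\cite{Childress08}. For $R\sim U$ we obtain only $U\le CU$.

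The second step gains a small factor. For each dyadic $W$ consider $W^{-1}|b|$ in the region $r\lesssim W$, which is the rate at which fluid crosses that region. The squares of the averages of these rates have a bounded sum, because different scales are driven by disjoint parts of the mass. There are about $\log U$ scales at our disposal, so at one of them, $W\ll U$, the flow is too slow to cross most cells of size $W$. Mass created in those cells stays there. Only $o(U)$ of the mass reaches the radii at which it could induce the speed $U$, and hence $U$ is bounded.

Finally, a barrier extends~\eqref{eq:hyp} to the exterior of the tube. The Biot-Savart law then gives $r|u|\le C$, and regularity follows from~\cite{SS09}.

\subsection*{Organization of the paper}
Section~\ref{sec:aux} contains the axisymmetric identities, a localization, and bounds for the Biot-Savart kernel. The Type~I bound outside the tube is proved in Section~\ref{sec:outside}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:conclusion}, and the corollaries in Section~\ref{sec:cor}.

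\section{Axisymmetric identities and auxiliary results}
\label{sec:aux}
We may assume $\eps\le1$. From now on we write
\[
\tau=-t\,,\qquad \rho=\rho(t)=\tfrac\eps2\sqrt\tau\,,\qquad \Delta_\pm=\Delta\pm\tfrac2r\p_r\,,\qquad \langle s\rangle=1+|s|\,.
\]

\subsection{Axisymmetric identities}
The circulation and the potential vorticity satisfy (see~\cite[Chapter~10]{Tsai18})
\begin{equation}
\label{eq:axi}
(\p_t+b\cdot\nabla-\Delta_-)\Gamma=0\,,\qquad (\p_t+b\cdot\nabla-\Delta_+)\Omega=\p_z\Big(\frac{\Gamma^2}{r^4}\Big)\,.
\end{equation}
The functions $\Omega$ and $\Gamma/r^2$ are smooth across the axis, and their derivatives are locally controlled by those of $u$. Since $dx=2\pi r\,dr\,dz$, we have $\int h_1\Delta_+h_2\,dx=\int h_2\Delta_-h_1\,dx$ for axisymmetric functions whose product is compactly supported away from the axis.

For a bounded, compactly supported, axisymmetric function $f$, we denote by $K[f]$ the velocity with potential vorticity $f$:
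\[
K[f](x)=\frac1{4\pi}\int\frac{r_yf(y)\,e_\theta(y)\times(x-y)}{|x-y|^3}\,dy\,.
\]

\subsection{Localization}
The next lemma is a consequence of partial regularity and of the maximum principle for $\Gamma$.

\begin{lemma}[{\bf A regular annulus}, {\cite[Lemma~2.2]{CIVEuler}}]
\label{lem:annulus}
There exist $1/2<R_-<R_+<1$ and $t_0\in(-1,0)$ such that $u$ and all its spatial derivatives are bounded on $\{R_-<|x|<R_+\}\times(t_0,0)$, and $\Gamma$ is bounded on $B(R)\times(t_0,0)$ for every $R<R_+$.
\end{lemma}

We use it to pass to a scale-invariant problem on the whole space.

\begin{definition}[{\bf Admissible triple}]
Let $f$ and $G$ be axisymmetric scalars and let $V=V_re_r+V_ze_z$ be an axisymmetric divergence-free field. Assume that all three are smooth on $\RR^3\times(-\infty,0)$ and vanish outside a bounded set of space-time. The triple $(f,G,V)$ is \emph{admissible}, with constants $\eps$ and $C_0$, if for $r>0$ and some function $F$ we have
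\begin{subequations}
\label{eq:adm}
\begin{gather}
(\p_t+V\cdot\nabla-\Delta_+)f=\p_zF\,,\qquad |F|\le\frac{C_0}{r^4}\,,\qquad |\p_zF|\le\frac{C_0}{r^4}\big(\tau^{-1/2}+|\nabla G|\big)\,,\label{eq:adm:f}\\
|G|\le C_0\,,\qquad |(\p_t+V\cdot\nabla-\Delta_-)G|\le C_0\tau^{-1}\,,\label{eq:adm:G}\\
|V-K[f]|\le C_0\tau^{-1/2}\,,\label{eq:adm:V}\\
|f|\le C_0r^{-3}\qquad\mbox{whenever }r\le2\rho\,.\label{eq:adm:tube}
\end{gather}
\end{subequations}
\end{definition}

Admissibility is preserved, with the same constants, by the scaling
\begin{equation}
\label{eq:scaling}
(f,G,V)(x,t)\longmapsto(\lambda^3f,G,\lambda V)(\lambda x,\lambda^2t)\,.
\end{equation}

\begin{lemma}[{\bf Localization}]
\label{lem:local}
Under the hypotheses of Theorem~\ref{thm:main} there is an admissible triple such that $V-K[f]$ is bounded, and $V=b$ on $B(1/2)\times(t_2,0)$ for some $t_2<0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
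Fix $R_-<R_1<R_2<R_3<R_4<R_+$ and $t_0<t_0'<t_1<t_2<0$. Let $\chi$ and $\tilde\chi$ be products of a smooth radial cutoff and a smooth cutoff in time, with values in $[0,1]$. We take $\chi=1$ on $B(R_1)\times[t_2,0)$ and $\chi=0$ outside $B(R_2)\times(t_1,0)$. We take $\tilde\chi=1$ on $B(R_3)\times[t_1,0)$ and $\tilde\chi=0$ outside $B(R_4)\times(t_0',0)$. Let
\[
\mathcal R=\big(B(R_4)\times(t_0',0)\big)\setminus\big(B(R_1)\times[t_2,0)\big)\,.
\]
By Lemma~\ref{lem:annulus} and smoothness for $t<0$, all spatial derivatives of $u$ are bounded on $\mathcal R$.

The function $b\cdot\nabla\tilde\chi$ has zero mean and compact support in $\{R_2<|x|<R_+\}$. Bogovskii's operator on this annulus~\cite[Section~III.3]{Galdi} gives a smooth field $\tilde b$, supported in the annulus and bounded in every $C^m_x$ uniformly in time, with $\Div\tilde b=b\cdot\nabla\tilde\chi$. After averaging over rotations about the axis and a reflection in a meridional plane, $\tilde b$ is axisymmetric and has no swirl. We set
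\[
V=\tilde\chi b-\tilde b\,,\qquad f=\chi^2\Omega\,,\qquad G=\chi\Gamma\,.
\]
Then $\Div V=0$, and $V=b$ on the support of $\chi$. By~\eqref{eq:axi},
\[
(\p_t+V\cdot\nabla-\Delta_+)f=\p_z(G^2/r^4)+e_1\,,\qquad (\p_t+V\cdot\nabla-\Delta_-)G=e_2\,,
\]
where $e_1$ and $e_2$ involve derivatives of $\chi$, vanish outside $\mathcal R$, and are bounded. Since $r,\tau\le1$ on $\mathcal R$, we obtain~\eqref{eq:adm:G}, and~\eqref{eq:adm:f} with $F=G^2/r^4+\int_{-\infty}^ze_1\,dz'$.

The field $\curl V-rfe_\theta$ is bounded and vanishes outside $Q$. The compactly supported field $V$ is given by the Biot-Savart law, so $V-K[f]$ is bounded and vanishes for $t\le-1$. This gives~\eqref{eq:adm:V}. Lastly,~\eqref{eq:adm:tube} follows from~\eqref{eq:hyp}.
\end{proof}

\subsection{The Biot-Savart kernel}
Bounds of the following type are classical; see for instance~\cite{FS15}. For points $x,y$ we set
\[
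d^2=(r_x-r_y)^2+(z_x-z_y)^2\,,\qquad d_*^2=(r_x+r_y)^2+(z_x-z_y)^2\,.
\]

\begin{lemma}[{\bf Kernel bounds}]
\label{lem:kernel}
Let $f$ be bounded, compactly supported, and axisymmetric.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item We have $|K[f](x)|\le C\int|f(y)|\,r_y^2\,d^{-1}d_*^{-2}\,dy$.
\item If $f$ vanishes for $r_y\le2r_x$, then $|K[f]_r(x)|\le Cr_x\int|f(y)|\,r_y\,d_*^{-3}\,dy$.
\item If $|f|\le r^{-3}$, then $|K[f]|\le C/r$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
We average the kernel over the circle about the axis through $y$. The average of $|x-y|^{-2}$ equals $(dd_*)^{-1}$, which gives the bound in~(a) when $d_*\le8r_y$. If $d_*>8r_y$, the disc spanned by the circle is at distance at least $d_*/2$ from $x$. Since $e_\theta$ has zero average, we may subtract from $(x-y)/|x-y|^3$ its value at the center of the disc. This gives the bound $Cr_y^2d_*^{-3}$, and proves~(a).

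For~(b), note that $K[f]_r$ vanishes on the axis. The horizontal segment from the axis to $x$ stays at distance at least $d_*/3$ from every $y$ with $r_y\ge2r_x$. We differentiate the kernel along this segment.

For~(c), we use~(a) and $d_*\ge\max\{d,r_x\}$ to obtain
\[
|K[f](x)|\le C\iint\frac{dr_y\,dz_y}{d\,d_*^2}\le C\int_0^\infty\frac{ds}{\max\{s,r_x\}^2}=\frac{2C}{r_x}\,.\qedhere
\]
\end{proof}

\section{A Type I bound outside the tube}
\label{sec:outside}
This section contains the main estimate. Constants denoted by $C$ depend only on $\eps$ and $C_0$.

\begin{proposition}[{\bf The exterior flow is of Type~I}]
\label{prop:outside}
Every admissible triple satisfies $|V|\le C\tau^{-1/2}$ in the region $r\ge\rho/2$.
\end{proposition}

We fix $t_*<0$ and define the finite number
\[
U=\sup\big\{\sqrt\tau\,|V(x,t)|\colon t\le t_*\,,\ r\ge\rho(t)/2\big\}\,.
\]
Our goal is to prove that $U\le C$, so we may assume $U\ge2$. Only times $t\le t_*$ appear in this section.

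\subsection{Weights and the mass of the potential vorticity}
Let $\zeta$ be smooth and non-decreasing, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Let $g$ be smooth, even, and convex, with $g=0$ on $[-4,4]$ and $g'=1$ on $[5,\infty)$. For $z_0\in\RR$ and $k\in\{3/2,3\}$ we define
\[
\kappa=\exp\Big(-g\Big(\frac{z-z_0}{U\sqrt\tau}\Big)\Big)\,,\qquad \varpi=\frac rU+4\sqrt\tau\,,\qquad \phi_k=\zeta(r/\rho)\,\varpi^{\frac52(k-1)}\,\kappa\,.
\]
Let $\Acal=\p_t+V\cdot\nabla+\Delta_-$. The weights $\kappa$ and $\varpi$ move faster than the fluid. Indeed, with $s=(z-z_0)/(U\sqrt\tau)$, for $r\ge\rho/2$ and $1\le\mu\le5$ we have
\begin{equation}
\label{eq:super}
\Acal\kappa\le\frac{|g'(s)|\kappa}{\tau}\Big(-\frac{|s|}2+1+\frac1{U^2}\Big)\le0\,,\qquad
\Acal\varpi^\mu\le\frac{\mu\varpi^{\mu-1}}{\sqrt\tau}\Big(-2+1+\frac1{U^2}\Big)\le0\,.
\end{equation}
Since $\kappa$ does not depend on $r$, and $\zeta(r/\rho)$ and $\varpi$ do not depend on $z$, it follows that
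\begin{equation}
\label{eq:Aphi}
\Acal\phi_k\le C(1+|V_r|)\,\kappa\,\one_{\{\rho\le r\le2\rho\}}\qquad\mbox{at }t=-1\,.
\end{equation}

We measure the mass of $f$ by the finite number
\begin{equation}
\label{eq:D}
D=1+\sum_{k\in\{3/2,3\}}\ \sup_{t\le t_*,\,z_0\in\RR}\ \frac{\tau^{(k-1)/4}}{U}\int|f|^k\phi_k\,dx\,.
\end{equation}
Both $U$ and $D$ are invariant under~\eqref{eq:scaling}, when $t_*$ is rescaled accordingly. We therefore prove most estimates at $t=-1\le t_*$, and use their rescaled forms at all times $t\le t_*$. At $t=-1$, definition~\eqref{eq:D} gives
\begin{equation}
\label{eq:mass}
\int_{\{r>2\rho,\ |z-z_0|\le4U\}}|f|^k\,\langle r/U\rangle^{\frac52(k-1)}\,dx\le DU\qquad\mbox{for all }z_0\in\RR\,.
\end{equation}
For functions $h\ge0$ of $z$ we use the average
\[
\Av[h]=\frac1U\int h\,\nu\,dz\,,\qquad \nu(z)=\Big\langle\frac{z-z_0}U\Big\rangle^{-3/2}\,.
\]
Note that $\Av[1]=4$, and that $\kappa\le C\nu$ at $t=-1$.

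\subsection{The velocity induced by the mass}
In this subsection $t=-1$. We let $R$ range over $\{2^j\rho\colon j\ge1\}$ and we set $V^R=K[f\one_{\{R<r\le2R\}}]$. By~\eqref{eq:adm:V},~\eqref{eq:adm:tube}, and Lemma~\ref{lem:kernel}(c),
\begin{equation}
\label{eq:split}
\Big|V-\sum_RV^R\Big|\le C\qquad\mbox{for }r\ge\rho/2\,.
\end{equation}
For $n\in\mathbb Z$ let $P_{R,n}=\{R<r\le2R,\ nR\le z<(n+1)R\}$, and
\[
m_{R,n}=\int_{P_{R,n}}|f|^{3/2}dx\,,\qquad \tilde m_{R,n}=\int_{P_{R,n}}|f|^3dx\,,\qquad \alpha_{R,n}=R^{1/2}m_{R,n}^{1/3}\,\tilde m_{R,n}^{1/6}\,.
\]
The set $P_{R,n}$ is covered by $C\langle R/U\rangle$ of the slabs in~\eqref{eq:mass}. Hence
\begin{equation}
\label{eq:boxes}
m_{R,n}\le CDU\langle R/U\rangle^{-1/4}\,,\qquad \tilde m_{R,n}\le CDU\langle R/U\rangle^{-4}\,,
\end{equation}
and consequently
\begin{equation}
\label{eq:alpha}
\alpha_{R,n}\le CD^{1/2}U\min\big\{(R/U)^{1/2},(U/R)^{1/4}\big\}\,.
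\end{equation}
For $W>0$ we define the crossing rate at scale $W$ by
\[
\beta_W(z,t)=\frac1W\sup\big\{|V(r',z',t)|\colon\rho/2\le r'\le3W\,,\ |z'-z|\le W\big\}\,.
\]

\begin{lemma}[{\bf Velocity bounds}]
\label{lem:velocity}
At $t=-1$, and for every $z_0$, the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item For $r\ge\rho/2$ we have $|V|\le C+C\sum_R\sup_n\alpha_{R,n}$.
\item For every $r\ge\rho/2$ we have $\Av\big[|V_r(r,\cdot)|^{3/2}\big]^{2/3}\le CD^{2/3}r$.
\item If $W$ ranges over a geometric progression of ratio $2$ in $[U^{2/3},U]$, then
\[
\sum_W\Av[\beta_W]^2\le CD^{4/3}\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:velocity}]
\emph{Step 1: a single shell.}
Let $Y_R(z)=\sum_n\langle n-z/R\rangle^{-3}m_{R,n}^{2/3}$. We claim that
\begin{align}
|V^R(x)|&\le C\sum_n\langle n-z/R\rangle^{-3}\alpha_{R,n}&&\mbox{for all }x\,,\label{eq:near}\\
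|V^R(x)|+\frac Rr|V^R_r(x)|&\le CY_R(z)&&\mbox{for }r\le R/2\,.\label{eq:far}
\end{align}
H\"older's inequality gives $\int_{P_{R,n}}|f|\,dx\le CRm_{R,n}^{2/3}$ and $m_{R,n}^{2/3}\le C\alpha_{R,n}$. If $r\le R/2$, or if $|n-z/R|>3$, then $d\ge C^{-1}R\langle n-z/R\rangle$ on $P_{R,n}$. Items~(a) and~(b) of Lemma~\ref{lem:kernel} then give~\eqref{eq:far}, and also the terms of~\eqref{eq:near} with $|n-z/R|>3$.

For the remaining boxes we bound the kernel by $C/d$ and work in the meridional plane, with norms taken on $P_{R,n}$ with respect to $dr\,dz$. Splitting the integral at $d=s$, we have
\[
\int_{P_{R,n}}\frac{|f|}d\,dy\le CR\big(s^{1/3}\norm f_{L^3}+s^{-1/3}\norm f_{L^{3/2}}\big)\,.
\]
The optimal $s$ gives $CR\norm f_{L^3}^{1/2}\norm f_{L^{3/2}}^{1/2}\le C\alpha_{R,n}$. This proves~\eqref{eq:near}. Item~(a) follows from~\eqref{eq:split}.

\emph{Step 2: averages along the axis.}
Let
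\[
D_R=\frac1U\int_{\{R<r\le2R\}}\big(|f|^{3/2}+|f|^3\big)\,\nu\,dx\,.
\]
By~\eqref{eq:mass} we have $\sum_RD_R\le CD$. For $0<W\le U$ and $z_1\in\RR$, the inequality $\nu(z)\le\nu(z_1)\langle(z-z_1)/W\rangle^{3/2}$ gives
\begin{equation}
\label{eq:conv}
\int\langle(z-z_1)/W\rangle^{-3}\nu(z)\,dz\le CW\nu(z_1)\,.
\end{equation}
Suppose that $R\le6W$ and $W\le U$. We have $\alpha_{R,n}^2\le R(m_{R,n}+\tilde m_{R,n})$. By~\eqref{eq:near} and the Cauchy-Schwarz inequality, for $|z'-z|\le W$ and all $r'$,
\[
|V^R(r',z')|^2\le CR\sum_n\langle(z-nR)/W\rangle^{-3}(m_{R,n}+\tilde m_{R,n})\,.
\]
On $P_{R,n}$ the weight $\nu$ is comparable to $\nu(nR)$. Thus~\eqref{eq:conv} yields
\begin{equation}
\label{eq:av:near}
\Av\Big[\sup_{r',\ |z'-z|\le W}|V^R(r',z')|^2\Big]\le CWR\,D_R\,.
\end{equation}
Next, Jensen's inequality gives $Y_R^{3/2}\le C\sum_n\langle n-z/R\rangle^{-3}m_{R,n}$. We use~\eqref{eq:conv} with $W=R$ when $R\le U$, and~\eqref{eq:boxes} when $R>U$, to obtain
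\begin{equation}
\label{eq:av:far}
\Av\big[Y_R^{3/2}\big]^{2/3}\le CD^{2/3}\min\big\{R^{2/3},\,U^{2/3}(U/R)^{1/6}\big\}\,.
\end{equation}

\emph{Step 3: the radial velocity.}
Fix $r\ge\rho/2$. For every $R$ we have $\Av[|V^R(r,\cdot)|^2]^{1/2}\le CD^{1/2}R$. This follows from~\eqref{eq:av:near} with $W=R$ if $R\le U$, and from~\eqref{eq:near} and~\eqref{eq:alpha} if $R>U$. The shells with $R<2r$ therefore contribute at most $CD^{1/2}r$ to the left side of~(b). By~\eqref{eq:far} and~\eqref{eq:av:far}, the shells with $R\ge2r$ contribute at most $CD^{2/3}r\sum_RR^{-1/3}\le CD^{2/3}r$. Together with~\eqref{eq:split}, this proves~(b).

\emph{Step 4: the square function.}
We apply~\eqref{eq:av:near} to the shells with $R<6W$. To the others we apply~\eqref{eq:far} and~\eqref{eq:av:far}, noting that $Y_R(z')\le CY_R(z)$ when $|z'-z|\le R$. With~\eqref{eq:split} this gives
\[
\Av[\beta_W]\le C\sum_{R<6W}\Big(\frac RW\Big)^{1/2}D_R^{1/2}+\frac{C(DU)^{2/3}}W\,.
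\]
By the Cauchy-Schwarz inequality,
\[
\sum_W\Av[\beta_W]^2\le C\sum_RD_R\sum_{W>R/6}\Big(\frac RW\Big)^{1/2}+CD^{4/3}\sum_W\frac{U^{4/3}}{W^2}\le CD^{4/3}\,.\qedhere
\]
\end{proof}

\subsection{The mass is bounded}
Let $\phi\ge0$ be an axisymmetric weight which vanishes near the axis. Testing~\eqref{eq:adm:f} gives
\begin{align}
\frac d{dt}\int|f|^{3/2}\phi&\le\int|f|^{3/2}\Acal\phi+\frac32\int|f|^{1/2}|\p_zF|\,\phi\,,\label{eq:L32}\\
\frac d{dt}\int|f|^3\phi&\le\int|f|^3\Acal\phi+\frac32\int|f|F^2\phi+3\int f^2|F|\,|\p_z\phi|\,.\label{eq:L3}
\end{align}
For~\eqref{eq:L32} we approximate $|f|^{3/2}$ by smooth convex functions of $f$ and discard the dissipation. For~\eqref{eq:L3} we integrate the source by parts in $z$, and absorb one term in the dissipation $6\int|f||\nabla f|^2\phi$.

The source in~\eqref{eq:L32} is controlled by the scale-invariant quantity
\[
E(t)=\frac\tau U\int_{\{r\ge\rho\}}\big(\tau^{-1/2}+|\nabla G|\big)^2\,r^{-3}\kappa\,dx\,.
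\]
Indeed, at $t=-1$ we have $\phi_{3/2}\le Cr^{5/4}\kappa\one_{\{r\ge\rho\}}$. By~\eqref{eq:adm:f},~\eqref{eq:D}, and H\"older's inequality with exponents $3,2,6$, every function $0\le\vartheta\le1$ satisfies
\begin{equation}
\label{eq:source}
\int|f|^{1/2}|\p_zF|\,\vartheta\phi_{3/2}\le C(DU)^{1/3}(UE)^{1/2}\Big(\int_{\{r\ge\rho\}}\vartheta\,r^{-10}\kappa\,dx\Big)^{1/6}\,.
\end{equation}

\begin{lemma}[{\bf Bounded mass per unit length}]
\label{lem:mass}
We have $D\le C$. Moreover, $\int_{4t}^tE(t')\,dt'/|t'|\le C$ for all $t\le t_*$ and all $z_0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
\emph{Step 1: dissipation of the circulation.}
Let $w=\zeta(2r/\rho)\,r^{-3}$, which vanishes for $r\le\rho/2$ and equals $r^{-3}$ for $r\ge\rho$. By~\eqref{eq:adm:G} and the first inequality in~\eqref{eq:super},
\[
\frac d{dt}\int G^2w\kappa+2\int|\nabla G|^2w\kappa\le C\int_{\{r\ge\rho/2\}}\Big(\frac1\tau+\frac{|V_r|}r\Big)r^{-3}\kappa\,dx\le\frac{CUD^{2/3}}\tau\,.
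\]
The last inequality follows from Lemma~\ref{lem:velocity}(b) at $t=-1$, and from scaling at other times. Since $\int G^2w\kappa\le C\int w\kappa\le CU$ at all times, we obtain
\begin{equation}
\label{eq:E}
\int_{4t}^tE(t')\,\frac{dt'}{|t'|}\le CD^{2/3}\,.
\end{equation}

\emph{Step 2: production of mass.}
We estimate the right sides of~\eqref{eq:L32} and~\eqref{eq:L3} at $t=-1$, with $\phi=\phi_k$. By~\eqref{eq:adm:tube} we have $|f|\le C$ for $\rho\le r\le2\rho$. Thus~\eqref{eq:Aphi} and Lemma~\ref{lem:velocity}(b) give
\[
\int|f|^k\Acal\phi_k\le CUD^{2/3}\,.
\]
By~\eqref{eq:source} with $\vartheta=1$, the source in~\eqref{eq:L32} is at most $CUD^{1/3}E^{1/2}$. For~\eqref{eq:L3} we note that $|\p_z\phi_3|\le\phi_3$ and $\int r^{-12}\phi_3\le CU$. By H\"older's inequality the last two terms are bounded by
\[
C\int\big(|f|r^{-8}+f^2r^{-4}\big)\phi_3\le C(DU)^{1/3}U^{2/3}+C(DU)^{2/3}U^{1/3}\le CUD^{2/3}\,.
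\]
After rescaling, we have for both values of $k$ and all $t\le t_*$ that
\[
\frac d{dt}\int|f|^k\phi_k\le CU\,\tau^{-1-(k-1)/4}\big(D^{2/3}+D^{1/3}E^{1/2}\big)\,.
\]
The function $f$ vanishes in the remote past. We integrate over the intervals $(4^{j+1}t,4^jt)$, use~\eqref{eq:E}, and sum over $j\ge0$. This gives $\int|f|^k\phi_k\le CU\tau^{-(k-1)/4}D^{2/3}$. Hence $D\le CD^{2/3}$, and both assertions follow.
\end{proof}

\subsection{A radius which the mass does not cross}
Lemma~\ref{lem:velocity}(a) and~\eqref{eq:alpha} now give $U\le CU$. The shells responsible for this bound are those with $R$ comparable to $U$. We show next that they carry little mass.

\begin{lemma}[{\bf Confinement}]
\label{lem:confine}
For every $\eta\in(0,1)$ there is $U_\eta$, depending only on $\eta$, $\eps$, and $C_0$, with the following property. If $U\ge U_\eta$, then at $t=-1$ and for every $z_0$ we have
\begin{equation}
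\label{eq:confine}
\int_{\{r\ge3U^{7/8}\}}|f|^{3/2}\phi_{3/2}\,dx\le\eta U\,.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:confine}]
By Lemma~\ref{lem:mass} we may fix $T=T(\eta,\eps,C_0)\ge4$ such that $DT^{-1/8}\le\eta/2$. We work on the time interval $[-T,-1]$, denote by $C_T$ constants which may also depend on $T$, and take $U$ large in terms of $T$. On this interval the rescaled versions of $\nu$ are comparable to $\nu$. Therefore~\eqref{eq:Aphi},~\eqref{eq:source}, and Lemma~\ref{lem:velocity}(b) hold at all these times with constants $C_T$, and $\kappa\le C_T\nu$. The same is true of Lemma~\ref{lem:velocity}(c), for $W\in[U^{2/3}\sqrt T,U]$. We set
\[
\delta=(\log U)^{-1/4}\,,
\]
and we assume that $\delta<1/10$.

\emph{Step 1: a slow scale.}
The interval $[U^{3/4},U^{7/8}]$ contains at least $C^{-1}\log U$ powers of two. By Lemma~\ref{lem:velocity}(c), the sum of $\big(\int_{-T}^{-1}\Av[\beta_W]\,dt\big)^2$ over these values of $W$ is at most $C_T$. We fix one of them for which
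\begin{equation}
\label{eq:slow}
\int_{-T}^{-1}\Av[\beta_W]\,dt\le C_T\delta^2\,.
\end{equation}
For $i\in\mathbb Z$ let $I_i$ be the closed interval of length $W$ centered at $iW$, and let
\[
a_i(t)=\frac1W\int_{-T}^t\sup\big\{|V(r,z,t')|\colon\rho(t')/2\le r\le3W\,,\ z\in I_i\big\}\,dt'\,.
\]
This is a $C^1$ function of $t$, and $\dot a_i(t)\le\beta_W(z,t)$ for all $z\in I_i$. We call $i$ \emph{good} if $a_i(-1)\le\delta$. Let $Z\subset\RR$ be the complement of the union of the intervals $\{|z-iW|\le(\frac12-3\delta)W\}$ over all good $i$. By~\eqref{eq:slow} and Chebyshev's inequality, and since $\nu$ varies by a bounded factor on each $I_i$, we have
\begin{equation}
\label{eq:bad}
\Av[\one_Z]\le C_T\delta\,.
\end{equation}

\emph{Step 2: a weight which ignores the good cells.}
Let $h(s)=1-\zeta(s+1)$, so that $h$ decreases from $1$ to $0$ on $[0,1]$. For good $i$ we define
\[
\vartheta_i=h\Big(\frac1\delta\Big(\frac{|z-iW|}W-\frac12+3\delta-a_i(t)\Big)\Big)\;h\Big(\frac rW-1-a_i(t)\Big)\,.
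\]
This function is smooth in $x$ and supported in $\{r<3W,\ |z-iW|<W/2\}$. It equals one when $r\le W$ and $|z-iW|\le(\frac12-3\delta)W$. On the part of its support where $r\ge\rho/2$ we have $|V|\le W\dot a_i$, and hence $(\p_t+V\cdot\nabla)\vartheta_i\ge0$ there.

Let $\vartheta=1-\sum_{i\ \mathrm{good}}\vartheta_i$. The supports of the $\vartheta_i$ are disjoint, so that
\begin{equation}
\label{eq:theta}
\one_{\{r\ge3W\}}\le\vartheta\le\min\big\{1,\ \one_Z(z)+\one_{\{r>W\}}\big\}\,,\qquad
\Acal\vartheta+|\nabla\vartheta|\le\frac C{\delta W}\quad\mbox{for }r\ge\rho/2\,.
\end{equation}
Here we used that $\delta W\ge1$, and that $\p_r\vartheta$ vanishes for $r\le W$.

\emph{Step 3: the mass which escapes.}
We apply~\eqref{eq:L32} with $\phi=\vartheta\phi_{3/2}$. Let $S=\{\rho\le r\le2\rho\}$, on which $r<W$ and $|f|\le C_T$. We have $|\nabla\phi_{3/2}|\le C_T(\phi_{3/2}+\kappa\one_S)$. Thus~\eqref{eq:Aphi} and~\eqref{eq:theta} give
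\[
\Acal\phi\le C_T(1+|V_r|)\,\kappa\,\one_S\one_Z+\frac{C_T}{\delta W}\big(\phi_{3/2}+\kappa\one_S\big)\,.
\]
By H\"older's inequality, Lemma~\ref{lem:velocity}(b),~\eqref{eq:bad}, and $D\le C$, it follows that
\[
\int|f|^{3/2}\Acal\phi\le C_TU\Big(\delta^{1/3}+\frac1{\delta W}\Big)\,.
\]
Next,~\eqref{eq:bad} and~\eqref{eq:theta} give $\int_{\{r\ge\rho\}}\vartheta r^{-10}\kappa\,dx\le C_TU(\delta+W^{-8})$. By~\eqref{eq:source}, the source in~\eqref{eq:L32} is at most $C_TU(\delta+W^{-8})^{1/6}E^{1/2}$.

At time $-T$ we have $\int|f|^{3/2}\phi\le DUT^{-1/8}\le\eta U/2$, by~\eqref{eq:D}. We integrate over $[-T,-1]$, using Lemma~\ref{lem:mass} for $E$ and recalling that $W\ge U^{3/4}$. For large $U$ we arrive at
\[
\int|f|^{3/2}\vartheta\phi_{3/2}\,dx\Big|_{t=-1}\le\frac\eta2U+C_T\,\delta^{1/6}U\le\eta U\,.
\]
Since $\vartheta=1$ for $r\ge3W$, and $W\le U^{7/8}$, this proves~\eqref{eq:confine}.
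\end{proof}

\subsection{Proof of Proposition~\ref{prop:outside}}
Let $\eta\in(0,1)$, suppose that $U\ge U_\eta$, and normalize $t=-1$. For $R\ge3U^{7/8}$, Lemma~\ref{lem:confine} allows us to replace $D$ by $\eta$ in the first bound of~\eqref{eq:boxes}. For these shells
\[
\alpha_{R,n}\le C\eta^{1/3}U\min\big\{(R/U)^{1/2},(U/R)^{1/4}\big\}\,.
\]
For $R<3U^{7/8}$ we use~\eqref{eq:alpha}, which gives $\alpha_{R,n}\le C(RU)^{1/2}$. Summing over $R$ in Lemma~\ref{lem:velocity}(a), we find that $|V(x,-1)|\le CU^{15/16}+C\eta^{1/3}U$ for $r\ge\rho/2$. By scaling, the same bound holds for $\sqrt\tau\,|V(x,t)|$ at every $t\le t_*$. Therefore
\[
U\le C_1U^{15/16}+C_1\eta^{1/3}U\,,
\]
where $C_1\ge1$ does not depend on $\eta$. We choose $\eta=(2C_1)^{-3}$ and conclude that $U\le\max\{U_\eta,(2C_1)^{16}\}$. This bound does not depend on $t_*$, and the proposition follows. \qed

\section{The local regularity conclusion}
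\label{sec:conclusion}
The Type~I bound allows us to propagate~\eqref{eq:adm:tube} out of the tube.

\begin{proposition}[{\bf The tube bound holds everywhere}]
\label{prop:everywhere}
Every admissible triple satisfies $|f|\le Cr^{-3}$ and $|K[f]|\le C/r$ on $\RR^3\times(-\infty,0)$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:everywhere}]
By Proposition~\ref{prop:outside} there is $M=M(\eps,C_0)\ge2$ such that $|V|\le M\tau^{-1/2}$ for $r\ge\rho/2$. Let $(x,t)$ satisfy $r\ge\rho(t)$. The backward parabolic cylinder of radius $\rho(t)/8$ with top center $(x,t)$ lies in the region $r\ge\rho/2$. There, by~\eqref{eq:adm:G}, the bounded function $G$ solves a heat equation with drift $V+\frac2re_r$ of size $C\tau^{-1/2}$ and with right side of size $C\tau^{-1}$. The interior $W^{2,1}_q$ estimate~\cite[Chapter~IV]{LSU} gives $|\nabla G(x,t)|\le C\tau^{-1/2}$. Thus
\[
|\p_zF|\le C\tau^{-1/2}r^{-4}\qquad\mbox{for }r\ge\rho\,.
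\]
Let $\Psi=(r+4M\sqrt\tau)^{-3}$. For $r\ge\rho$ we compute
\[
(\p_t+V\cdot\nabla-\Delta_+)\Psi\ge\frac{3\,(2M-M-M^{-1})}{\sqrt\tau\,(r+4M\sqrt\tau)^4}\ge\frac1{C\sqrt\tau\,r^4}\,,\qquad \frac1{Cr^3}\le\Psi\le\frac1{r^3}\,.
\]
For a large constant $A=A(\eps,C_0)$, the functions $A\Psi\pm f$ are therefore supersolutions in $\{r>\rho(t)\}$. They are nonnegative on $r=\rho(t)$ by~\eqref{eq:adm:tube}, and they are positive outside a bounded set of space-time. The maximum principle gives $|f|\le A\Psi\le Ar^{-3}$ for $r\ge\rho$. For $r\le\rho$ we use~\eqref{eq:adm:tube}. The bound on $K[f]$ follows from Lemma~\ref{lem:kernel}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:everywhere} to the triple of Lemma~\ref{lem:local}. Since $V-K[f]$ is bounded, $r|b|$ is bounded on $B(1/2)\times(t_2,0)$. By Lemma~\ref{lem:annulus}, so is $r|u_\theta|$.

We now use the local theorem of Seregin and \v Sver\'ak~\cite{SS09}; see also~\cite{CSTY09,KNSS09}. It states that an axisymmetric weak solution in a parabolic cylinder with top $(0,0)$ is regular at $(0,0)$, provided that $u\in L^3$, $\pi\in L^{3/2}$, $u$ is bounded up to each negative time, and $r|u|$ is bounded. All these conditions hold on a small cylinder, and the theorem follows.
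\end{proof}

\section{Consequences}
\label{sec:cor}
The parabolic scaling preserves~\eqref{eq:hyp}. In Theorem~\ref{thm:main} it is therefore enough to assume this bound on $\Tcal_\eps\cap(B(R)\times(-R^2,0))$ for some $R>0$.

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
For every $n\ge1$, the function $r^2|\omega_\theta|$ is unbounded on the part of $\Tcal_{1/n}$ which lies in $B(1/n)\times(-1/n^2,0)$. We choose $(x_n,t_n)$ in this set with $r_n^2|\omega_\theta(x_n,t_n)|\ge n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criteria}]
Under~(i) we have $r^2|\omega_\theta|=r^3|\Omega|\le C$ in $\Tcal_1$, and Theorem~\ref{thm:main} applies.

Under~(ii), Lemma~\ref{lem:annulus} shows that $r|u|$ is bounded in $\Tcal_\eps$ near $(0,0)$. If $(x,t)\in\Tcal_{\eps/2}$ is near $(0,0)$, the backward parabolic cylinder of radius $r/2$ with top center $(x,t)$ lies in $\Tcal_\eps$, and $|u|\le C/r$ there. Serrin's interior estimate for the vorticity of bounded solutions~\cite{Serrin62,Tsai18}, after rescaling, gives $|\omega_\theta(x,t)|\le C/r^2$. This is~\eqref{eq:hyp}.

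Assume~(iii). With the notation of Lemma~\ref{lem:annulus}, fix $R_-<R_1<R_2<R_+$ and $t_1\in(t_0,0)$. Let
\[
N(t)=\norm{\nabla^5u(\cdot,t)}_{L^\infty(B(1))}+(R_2-R_1)^{-6}\,,\qquad s=N(t)^{-1/6}\,.
\]
On the plane $\{x_2=0\}$ the function $v=\Gamma/r^2$ is given by $v(x_1,z)=\int_0^1\p_1u_2(\sigma x_1,0,z)\,d\sigma$, so that $|\nabla^4v|\le CN$. Consider the disc of radius $s$ in this plane about a point of $B(R_1)$. On this disc $v$ differs from its cubic Taylor polynomial by at most $CNs^4=Cs^{-2}$. The disc contains a smaller one, of radius $s/4$, on which $r\ge s/2$ and hence $|v|\le Cs^{-2}$. All norms on cubic polynomials are equivalent, so $|v|+s|\nabla v|\le Cs^{-2}$ at the center. The source in~\eqref{eq:axi} therefore obeys $|\p_z(v^2)|\le CN^{5/6}$ on $B(R_1)$.

The operator $\Delta_+$ is the Laplacian of $\RR^5$ acting on axisymmetric functions, and $\Omega$ is bounded on $\p B(R_1)\times(t_1,0)$. By the maximum principle,
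\[
\norm{\Omega(\cdot,t)}_{L^\infty(B(R_1))}\le C+C\int_{t_1}^tN(t')^{5/6}\,dt'\,.
\]
For $t_*\in(t_1,0)$ let $L=1+\sup_{t_1\le t\le t_*}\tau^{3/2}\norm{\Omega(\cdot,t)}_{L^\infty(B(R_1))}$. Assumption~(iii) gives $N\le CL\tau^{-3}$ on $[t_1,t_*]$, and the last display gives $L\le CL^{5/6}$. Thus $L$ is bounded independently of $t_*$. Hence~(i) holds near $(0,0)$, and this point is regular.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKN} L.~Caffarelli, R.~Kohn, and L.~Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CSTY08} C.-C.~Chen, R.~M.~Strain, H.-T.~Yau, and T.-P.~Tsai, \emph{Lower bound on the blow-up rate of the axisymmetric Navier-Stokes equations}, Int. Math. Res. Not. (2008), rnn016.

\bibitem{CSTY09} C.-C.~Chen, R.~M.~Strain, T.-P.~Tsai, and H.-T.~Yau, \emph{Lower bounds on the blow-up rate of the axisymmetric Navier-Stokes equations II}, Comm. Partial Differential Equations 34 (2009), 203--232.

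\bibitem{CFZ17} H.~Chen, D.~Fang, and T.~Zhang, \emph{Regularity of 3D axisymmetric Navier-Stokes equations}, Discrete Contin. Dyn. Syst. 37 (2017), 1923--1939.

\bibitem{Childress08} S.~Childress, \emph{Growth of anti-parallel vorticity in Euler flows}, Phys. D 237 (2008), 1921--1925.

\bibitem{CIV26} P.~Constantin, M.~Ignatova, and V.~Vicol, \emph{On putative self-similarity for incompressible 3D Euler}, arXiv:2602.17570.

\bibitem{CIVEuler} P.~Constantin, M.~Ignatova, and V.~Vicol, \emph{Regularity for axisymmetric Navier-Stokes with an Euler length}, arXiv:2609.20762.

\bibitem{CIVAniso} P.~Constantin, M.~Ignatova, and V.~Vicol, \emph{Regularity of asymptotically axisymmetric solutions to the 3D Navier-Stokes equations with analytic forcing}, arXiv:2609.20803.

\bibitem{FS15} H.~Feng and V.~\v Sver\'ak, \emph{On the Cauchy problem for axi-symmetric vortex rings}, Arch. Ration. Mech. Anal. 215 (2015), 89--123.

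\bibitem{Galdi} G.~P.~Galdi, \emph{An introduction to the mathematical theory of the Navier-Stokes equations: steady-state problems}, 2nd ed., Springer, 2011.

\bibitem{KNSS09} G.~Koch, N.~Nadirashvili, G.~Seregin, and V.~\v Sver\'ak, \emph{Liouville theorems for the Navier-Stokes equations and applications}, Acta Math. 203 (2009), 83--105.

\bibitem{Lad68} O.~A.~Ladyzhenskaya, \emph{Unique global solvability of the three-dimensional Cauchy problem for the Navier-Stokes equations in the presence of axial symmetry}, Zap. Nauchn. Sem. LOMI 7 (1968), 155--177.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, and N.~N.~Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{LZ17} Z.~Lei and Q.~S.~Zhang, \emph{Criticality of the axially symmetric Navier-Stokes equations}, Pacific J. Math. 289 (2017), 169--187.

\bibitem{Palasek26} S.~Palasek, \emph{A logarithmic regularity criterion for the axisymmetric Navier-Stokes equations}, arXiv:2610.29012.

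\bibitem{Pan16} X.~Pan, \emph{Regularity of solutions to axisymmetric Navier-Stokes equations with a slightly supercritical condition}, J. Differential Equations 260 (2016), 8485--8529.

\bibitem{Seregin20} G.~Seregin, \emph{Local regularity of axisymmetric solutions to the Navier-Stokes equations}, Anal. Math. Phys. 10 (2020), Paper No.~46.

\bibitem{Seregin26} G.~Seregin, \emph{On potential Type II blowups for the Navier-Stokes equations}, arXiv:2606.29468.

\bibitem{SS09} G.~Seregin and V.~\v Sver\'ak, \emph{On Type I singularities of the local axi-symmetric solutions of the Navier-Stokes equations}, Comm. Partial Differential Equations 34 (2009), 171--201.

\bibitem{Serrin62} J.~Serrin, \emph{On the interior regularity of weak solutions of the Navier-Stokes equations}, Arch. Ration. Mech. Anal. 9 (1962), 187--195.

\bibitem{Tsai18} T.-P.~Tsai, \emph{Lectures on Navier-Stokes equations}, Grad. Stud. Math. 192, Amer. Math. Soc., 2018.

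\bibitem{UY68} M.~R.~Ukhovskii and V.~I.~Yudovich, \emph{Axially symmetric flows of ideal and viscous fluids filling the whole space}, J. Appl. Math. Mech. 32 (1968), 52--61.

\bibitem{Wei16} D.~Wei, \emph{Regularity criterion to the axially symmetric Navier-Stokes equations}, J. Math. Anal. Appl. 435 (2016), 402--413.

\bibitem{Zhang26} Q.~S.~Zhang, \emph{On partial type I solutions to the axially symmetric Navier-Stokes equations}, arXiv:2604.07785.

\end{thebibliography}
\end{document}
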